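\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cpc}{cap}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{On Counting Congruency-Constrained Matroid Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let the elements of a matroid be labeled by a finite abelian group $G$. We show that the bases with a prescribed label sum can be approximately counted and sampled in $|G|^{O(|G|)}\poly(n,1/\eps)$ time, for every group and every matroid given by an independence oracle. Exponential dependence on $|G|$ is unavoidable. The algorithm rests on a van der Waerden type inequality for Lorentzian polynomials in $d$ variables: the sum of the coefficients over a coset of a lattice of index $q$ agrees with the largest capacity of a point of the coset, up to a factor $d^{O(d)}q$. This factor does not depend on the degree.
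\end{abstract}

\section{Introduction}

The problem of finding a matroid base under a congruency constraint is by now well understood. Let $M=(E,\mathcal I)$ be a matroid with $n$ elements and rank $r$, let $G$ be a finite abelian group, and let $\ell:E\to G$ be a labeling. A \emph{$g$-base} is a base whose labels sum to $g$. Liu and Xu \cite{LX} gave a fixed-parameter tractable (FPT) algorithm, with parameter $|G|$, that finds a $g$-base when $|G|$ is a product of two primes or $G$ is cyclic of prime power order. Eisenbrand, Rohwedder and W\k{e}grzycki \cite{ERW} obtained FPT algorithms for all groups and for exact weight constraints. Liu, Oki and Xu \cite{LOX} proved the proximity conjectures of \cite{LX,HIMOS} and solved the minimum cost version.

All of these algorithms produce one $g$-base. In this paper, we ask how many there are and how to draw a random one.

\begin{problem}[Counting Group-Constrained Matroid Bases (\#GCMB)]
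Given a matroid $M$, a labeling $\ell:E\to G$, an element $g\in G$ and weights $\lambda:E\to\Z_{>0}$, put $\lambda(B)=\prod_{e\in B}\lambda_e$. Approximate
\[
Z_g=\sum_{B\text{ is a $g$-base}}\lambda(B),
\]
and sample a $g$-base with probability approximately proportional to $\lambda(B)$.
\end{problem}

For the trivial group, this is the problem of counting bases, for which Anari, Liu, Oveis Gharan and Vinzant \cite{ALOV} gave a fully polynomial randomized approximation scheme (FPRAS). Their sampler alone does not solve \#GCMB, since the $g$-bases can form an exponentially small fraction of all bases. If the generating polynomial can be evaluated exactly, as for spanning trees and determinantal measures, then $Z_g$ is obtained by interpolation \cite{BP,CDKSV}. Alimohammadi, Anari, Shiragur and Vuong \cite{AASV} handle a constant number of partition constraints for strongly Rayleigh distributions. Neither approach covers all matroids.

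The strongest result for general matroids follows from the recent FPRAS for common bases of two matroids \cite{OAI,CL}. Suppose that $d$ distinct labels occur, and define the \emph{signature} of a base to be the vector that records how often it uses each label. The bases with one signature are the common bases of $M$ and a partition matroid, so summing over all signatures takes $n^{O(d)}$ time. For finding a $g$-base, proximity theorems reduce the number of signatures to a function of $|G|$. No such reduction is available for counting, as the $g$-bases may be spread almost evenly over $r^{\Omega(d)}$ signatures. To our knowledge, no FPT approximation scheme was known.

\paragraph{Our Contribution.}
We show that \#GCMB has an FPT approximation scheme. Let $W=\prod_{e\in E}(1+\lambda_e)$, and let $N=n+\log W+\log|G|$ measure the input length.

\begin{theorem}\label{thm:main}
There is a randomized algorithm that, given an instance of \textup{\#GCMB} with $d$ distinct labels and $\eps\in(0,1)$, runs in time
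\[
d^{O(d)}\cdot|G|\cdot\poly(N,1/\eps)
\]
and returns a number in $[(1-\eps)Z_g,(1+\eps)Z_g]$ with probability at least $3/4$. If $Z_g>0$, then in the same time one can sample within total variation distance $\eps$ of the distribution $\lambda(B)/Z_g$ on the $g$-bases.
\end{theorem}

Since $d\le|G|$, the algorithm is FPT in $|G|$. It also counts the bases of an exact integer weight in time FPT in the largest weight (Corollary~\ref{cor:exact}).

The structural result behind Theorem~\ref{thm:main} concerns Lorentzian polynomials \cite{BH}, a class that contains the generating polynomial of the signatures. For $f(z)=\sum_b p(b)z^b$ with nonnegative coefficients, the \emph{capacity} of $f$ at $a$ is $\cpc_a(f)=\inf_{z>0}f(z)/z^a$. The following notion takes the place of proximity.

\begin{definition}
Let $\kappa\ge1$. A homomorphism $\pi:\Z^d\to G$ is \textbf{$\kappa$-tight} if every Lorentzian polynomial $f=\sum_b p(b)z^b$ in $d$ variables and every $a\in\Z^d$ satisfy
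\[
\sum_{b:\ \pi(b)=\pi(a)}p(b)\ \ge\ \cpc_a(f)/\kappa .
\]
\end{definition}

\begin{theorem}\label{thm:capacity}
Let $f=\sum_b p(b)z^b$ be a Lorentzian polynomial in $d$ variables, let $\pi:\Z^d\to G$ be a homomorphism, and let $g\in\pi(\Z^d)$. Then
\[
\frac{1}{(11d)^{4d}\,|G|}\ \max_{a\in\pi^{-1}(g)}\cpc_a(f)
\ \le\ \sum_{b\in\pi^{-1}(g)}p(b)\ \le\
2^d\max_{a\in\pi^{-1}(g)}\cpc_a(f).
\]
In particular, $\pi$ is $\bigl((11d)^{4d}|G|\bigr)$-tight.
\end{theorem}

For matroids with unit weights, this says that the number of $g$-bases is the exponential of the largest entropy of a random base whose \emph{expected} signature is an integer vector with label $g$. The error factor depends only on $|G|$. The random base need not ever be a $g$-base itself.

The closest earlier inequalities are Gurvits's generalizations of the van der Waerden bound \cite{Gur08,Gur09} and their refinements \cite{BLP,KKO}. They bound one coefficient, and their loss grows with the exponents or the degree. For one coefficient this is necessary, since it can be smaller than its capacity by a factor $r^{\Omega(d)}$. We keep Gurvits's plan of extracting one variable at a time. We show that its total loss at $a$ is controlled by the number of integer points in a symmetric convex set on which the capacity is nearly log-affine. The coset of $a$ contains a fixed fraction of these points, and summing over them cancels the loss.

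\paragraph{Overview.}
Section~\ref{sec:prelim} collects the tools that we cite. Section~\ref{sec:alg} turns $\kappa$-tightness into an algorithm. Section~\ref{sec:single} bounds a single coefficient, and Section~\ref{sec:tight} deduces Theorem~\ref{thm:capacity}. Section~\ref{sec:cons} gives consequences and discusses what remains open.

\paragraph{Notation.}
The distinct labels are $\gamma_1,\dots,\gamma_d$. The signature $\sigma(B)\in\Z^d$ has coordinates $|B\cap\ell^{-1}(\gamma_i)|$. With $\pi(a)=\sum_i a_i\gamma_i$, a base $B$ is a $g$-base exactly when $\pi(\sigma(B))=g$. The \emph{signature polynomial} is $\sum_B\lambda(B)z^{\sigma(B)}$. We assume that $r\ge1$, that $M$ is given by an independence oracle, and that $G$ is given as a product of cyclic groups. Logarithms are natural, and $H$ denotes Shannon entropy.

\section{Preliminaries}\label{sec:prelim}

An \emph{array} is a nonzero function $p:\Z^d\to\R_{\ge0}$ with finite support. For $\theta,x\in\R^d$, define
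\[
\Phi_p(\theta)=\log\sum_b p(b)e^{\theta\cdot b},\qquad
h_p(x)=\inf_{\theta\in\R^d}\bigl(\Phi_p(\theta)-\theta\cdot x\bigr).
\]
If $p$ is the coefficient array of $f$, then $\cpc_a(f)=e^{h_p(a)}$. Gibbs' inequality states that $\log\sum_j q(j)\ge\E\log q(J)+H(J)$ for every finitely supported $q\ge0$ and every random variable $J$ with values in $\supp q$. Equality holds when the law of $J$ is proportional to $q$. By convex duality,
\begin{equation}\label{eq:gibbs}
h_p(x)=\max\{\E\log p(X)+H(X)\mid X\in\supp p,\ \E X=x\}
\end{equation}
on the convex hull of $\supp p$, and $h_p=-\infty$ elsewhere. The function $h_p$ is concave and upper semicontinuous.

We use three facts about Lorentzian polynomials, which are homogeneous and have nonnegative coefficients.

\begin{lemma}[Br\"and\'en--Huh \cite{BH}, see also \cite{AOV,ALOV}]\label{lem:BH}
The base generating polynomial of a matroid is Lorentzian. Partial derivatives and linear substitutions with nonnegative coefficients take Lorentzian polynomials to Lorentzian polynomials or to zero. The coefficient sequence of a bivariate Lorentzian polynomial is log-concave with no internal zeros.
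\end{lemma}

In particular, the signature polynomial is Lorentzian. Call an array $p$ \emph{slice-concave} if, for all $k\in\{1,\dots,d\}$, $a\in\Z^d$ and $\theta\in\R^d$, the sequence
\begin{equation}\label{eq:q}
q_\theta(j)=\sum\{p(b)e^{\theta\cdot b}\mid b_1=a_1,\dots,b_{k-1}=a_{k-1},\ b_k=j\},\qquad j\in\Z,
\end{equation}
is log-concave with no internal zeros. The zero sequence is allowed.

\begin{lemma}\label{lem:slice}
The coefficient array of a Lorentzian polynomial is slice-concave.
\end{lemma}
\begin{proof}
We may assume $a_1,\dots,a_{k-1}\ge0$. For each $i<k$, differentiate $a_i$ times in $z_i$ and set $z_i=0$. Then substitute $z_k=e^{\theta_k}s$, and $z_i=e^{\theta_i}t$ for $i>k$. The coefficient sequence of the resulting polynomial in $s,t$ is a positive multiple of $q_\theta$. Now apply Lemma~\ref{lem:BH}.
\end{proof}

For $\theta\in\R^d$, let $\mu_\theta$ be the distribution on bases proportional to $\lambda(B)e^{\theta\cdot\sigma(B)}$. Its normalizing constant is $e^{\Phi_p(\theta)}$, where $p$ is the coefficient array of the signature polynomial.

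\begin{lemma}[\cite{ALOV}]\label{lem:ALOV}
For rational $\theta$, one can sample within total variation distance $\beta$ of $\mu_\theta$, and estimate $\Phi_p(\theta)$ within additive error $\eta$ with failure probability $\beta$. The time is polynomial in $N$, $\|\theta\|_\infty$, the encoding length of $\theta$, $1/\eta$ and $\log(1/\beta)$.
\end{lemma}

We also need two results on integer points in convex sets. The first is Lenstra's algorithm with ellipsoid rounding and exact shortest vectors.

\begin{lemma}[\cite{Len,Kan}; see \cite{GLS,HK,Basu} for the oracle form]\label{lem:IP}
There is a deterministic algorithm that, given a coset of a rank $d$ sublattice of $\Z^d$, a number $R$, and a separation oracle for a closed convex set $K\subseteq[-R,R]^d$, finds a point of the coset in $K$ or reports that none exists. Its running time is $d^{O(d)}$ times a polynomial in the length of the input and the largest length of an oracle answer.
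\end{lemma}

\begin{lemma}[Doignon \cite{Doi}]\label{lem:Doignon}
If finitely many convex subsets of $\R^d$ have no common point in $\Z^d$, then some $2^d$ or fewer of them have no common point in $\Z^d$.
\end{lemma}

\section{Algorithms for \#GCMB}\label{sec:alg}

The goal of this section is the following theorem. Together with Theorem~\ref{thm:capacity}, it implies Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:alg}
If $\pi$ is $\kappa$-tight, then both tasks in Theorem~\ref{thm:main} can be done in $d^{O(d)}\kappa\poly(N,1/\eps)$ time.
\end{theorem}

We sample from a mixture of distributions $\mu_\theta$ and reject. Mixtures of exponential tilts are a standard device in rare event simulation \cite{SB}. Tightness is what makes the acceptance probability large. Throughout the section, $f=\sum_bp(b)z^b$ is the signature polynomial, $\Phi=\Phi_p$, and
\[
P=\Bigl\{x\in\R^d_{\ge0}\Bigm|\sum_ix_i=r\Bigr\},\qquad \mathcal A=P\cap\pi^{-1}(g).
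\]
If $g\notin\pi(\Z^d)$, which can be tested in polynomial time, then $Z_g=0$. So we assume $g\in\pi(\Z^d)$.

We first show that bounded tilts suffice; see \cite{SV} for general bounds of this kind. Let $T=\lceil\log(4drW)\rceil$ and $\Omega=[0,T]^d$, and put $h_\Omega(x)=\min_{\theta\in\Omega}(\Phi(\theta)-\theta\cdot x)$.

\begin{lemma}\label{lem:bounded}
Every $a\in\mathcal A$ satisfies $e^{h_\Omega(a)}\le\kappa(Z_g+1)$.
\end{lemma}
\begin{proof}
Let $\delta=1/(2drW)$, and obtain $f'$ from $f$ by substituting $z_i+\delta\sum_jz_j$ for each $z_i$. Then $f'$ is Lorentzian, and its coefficients are at least those of $f$. The total excess is
\[
f'(\mathbf 1)-f(\mathbf 1)\le\bigl((1+d\delta)^r-1\bigr)W\le1 .
\]
Tightness therefore gives $\cpc_a(f')\le\kappa(Z_g+1)$.

For $\theta\in\R^d$, let $\theta'_i=\log(e^{\theta_i}+\delta\sum_je^{\theta_j})$. Since $\theta'\ge\theta$ and $a\ge0$,
\[
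\log f'(e^{\theta})-\theta\cdot a=\Phi(\theta')-\theta\cdot a\ge\Phi(\theta')-\theta'\cdot a .
\]
The right side is unchanged when a constant is subtracted from all coordinates of $\theta'$. Any two of these coordinates differ by at most $\log(2/\delta)\le T$, so the right side is at least $h_\Omega(a)$. Hence $\cpc_a(f')\ge e^{h_\Omega(a)}$.
\end{proof}

\begin{lemma}\label{lem:tangent}
Given a rational $x\in P$ and $\eta,\beta\in(0,1)$, one can compute rationals $\theta\in\Omega$ and $\varphi$ such that, with probability at least $1-\beta$,
\[
\varphi\ge\Phi(\theta)\qquad\text{and}\qquad\varphi-\theta\cdot x\le h_\Omega(x)+\eta .
\]
The output has length $\poly(N,\log(1/\eta))$. The time is polynomial in $N$, $1/\eta$, $\log(1/\beta)$ and the length of $x$.
\end{lemma}
\begin{proof}
The function $\Phi(\theta)-\theta\cdot x$ is convex. Its gradient is $\E_{B\sim\mu_\theta}\sigma(B)-x$, which has norm at most $2r$ and can be estimated within any error $\xi$ by sampling. After $s$ steps of projected gradient descent on $\Omega$, the average iterate is optimal up to $T\sqrt d\,\bigl(\xi+(2r+\xi)/\sqrt s\bigr)$. Choose $\xi$ and $s$ to make this at most $\eta/4$, and round the iterate to a grid at a further cost of $\eta/4$. Finally, estimate $\Phi(\theta)$ within $\eta/4$ and add $\eta/4$ to obtain $\varphi$.
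\end{proof}

A \emph{$\tau$-cover} is a finite list $\Theta$ of pairs $(\theta,\varphi)$, with $\theta\in\Omega$ and $\varphi\ge\Phi(\theta)$, such that every $a\in\mathcal A$ satisfies $\varphi-\theta\cdot a<\tau$ for some pair. We say that this pair \emph{covers} $a$.

\begin{lemma}\label{lem:cover}
In $d^{O(d)}\poly(N,\log(1/\beta))$ time and with probability at least $1-\beta$, one can find an integer $\tau$ with $e^\tau\le e^2\kappa(Z_g+1)$, together with a $\tau$-cover.
\end{lemma}
\begin{proof}
We describe a test that, for an integer $t\ge0$, returns either a $t$-cover or a point $a\in\mathcal A$ with $h_\Omega(a)\ge t-1$. It runs the algorithm of Lemma~\ref{lem:IP} on the coset $\pi^{-1}(g)$. We may assume that this algorithm queries a point before returning it. We repair the inexact answers of Lemma~\ref{lem:tangent} so that they are consistent with one convex set, in the spirit of \cite{KMJB}.

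Let $Q$ exceed the running time of the algorithm, and let $\eta=1/(Q+1)$. The answers will have length $\poly(N,\log Q)$, so we can take $Q=d^{O(d)}\poly(N)$. Let $x$ be the $s$-th query. If $x\notin P$, return a violated constraint of $P$. Otherwise, obtain $(\theta,\varphi)$ from Lemma~\ref{lem:tangent}, and store the pair $(\theta_s,\varphi_s)=(\theta,\varphi+s\eta)$. If $x$ violates $\varphi_i-\theta_i\cdot x\ge t$ for some stored pair, return that inequality. If not, accept $x$.

Suppose that all calls to Lemma~\ref{lem:tangent} succeed. If $x$ is accepted at step $s$, then
\begin{equation}\label{eq:accept}
t\le\varphi_s-\theta_s\cdot x\le h_\Omega(x)+(s+1)\eta .
\end{equation}
A pair stored at a step $i>s$ thus satisfies $\varphi_i-\theta_i\cdot x\ge h_\Omega(x)+i\eta\ge t$, so no accepted point is ever cut off. All answers are therefore valid for the polytope defined by $P$ and the stored inequalities. Hence the algorithm stops within $Q$ steps, with a correct answer for this polytope. If it finds no point, the stored pairs form a $t$-cover. If it returns $a$, then $a\in\mathcal A$, and \eqref{eq:accept} gives $h_\Omega(a)\ge t-1$.

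Start with $\tau=\lceil\log W\rceil+1$, for which the single pair $(0,\lceil\log W\rceil)$ is a cover. While $\tau>0$ and the test with $t=\tau-1$ returns a cover, decrease $\tau$ by one and keep the new cover. At the end, either $\tau=0$ or some $a\in\mathcal A$ has $h_\Omega(a)\ge\tau-2$. The bound on $e^\tau$ is trivial in the first case and follows from Lemma~\ref{lem:bounded} in the second. There are $O(N)$ tests, and a union bound controls the failure probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Compute $\tau$ and a $\tau$-cover $\Theta$ by Lemma~\ref{lem:cover}. If $\Theta$ is empty, then $Z_g=0$. Otherwise, estimate $\Phi(\theta)$ for each pair in $\Theta$. A \emph{trial} picks $(\theta,\varphi)\in\Theta$ uniformly and draws $B\sim\mu_\theta$. It fails unless $\sigma(B)\in\mathcal A$ and $(\theta,\varphi)$ is the first pair in $\Theta$ that covers $\sigma(B)$. In that case
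\[
\alpha:=e^{\Phi(\theta)-\theta\cdot\sigma(B)-\tau}<1 ,
\]
and the trial uses the estimate of $\Phi(\theta)$ to output $B$ with a probability in $[(1-\eps/4)\alpha,\alpha]$.

Only $g$-bases are output. Each $g$-base has exactly one first covering pair, and $\mu_\theta(B)\alpha=\lambda(B)e^{-\tau}$. So a trial outputs $B$ with a probability between $1-\eps/4$ and $1$ times
\[
\frac{\lambda(B)}{|\Theta|\,e^{\tau}} .
\]
If $Z_g=0$, every trial fails. Otherwise $Z_g\ge1$, and a trial succeeds with probability at least
\[
\frac34\cdot\frac{Z_g}{|\Theta|\,e^2\kappa(Z_g+1)}\ \ge\ \frac1{20\kappa|\Theta|}.
\]
Run $O(\kappa|\Theta|/\eps^2)$ trials. By Chebyshev's inequality, $|\Theta|e^\tau$ times the fraction of successes is the desired estimate. The output of the first successful trial is the desired sample. We run all subroutines so that their failure probabilities and total variation errors sum to at most $\eps/10$, and we abort any run that exceeds the time bound.
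\end{proof}

\section{Capacity and a single coefficient}\label{sec:single}

Let $p$ be a slice-concave array and $h=h_p$. For $a\in\Z^d$ with $h(a)>-\infty$, define the \emph{section} at $a$ to be
\[
S(a)=\{v\in\R^d\mid h(a+v)+h(a-v)\ge2h(a)-1\}.
\]
It is compact, convex and symmetric about $0$, but it need not be full-dimensional. It is an analogue for $h$ of the Macbeath region of a convex body \cite{Mac}. For any nonempty compact convex symmetric set $S$, we write $\|\cdot\|_S$ for the norm on the span of $S$ with unit ball $S$. This section proves the following bound.

\begin{proposition}\label{prop:single}
If $a\in\Z^d$ and $h(a)>-\infty$, then
\[
p(a)\ \ge\ \frac{e^{h(a)}}{4\,(129d^4)^d\,|S(a)\cap\Z^d|}.
\]
\end{proposition}

We need two standard facts from convex geometry, and include their short proofs.

\begin{lemma}\label{lem:count}
Let $S\subseteq\R^d$ be nonempty, compact, convex and symmetric. Let $\Lambda\subseteq\Z^d$ be a subgroup of finite index $q$, and let $s\ge1$. Then $|sS\cap\Z^d|\le q(4s+1)^d|S\cap\Lambda|$.
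\end{lemma}
\begin{proof}
Take a maximal set of points of $sS$ with pairwise distances greater than $1/2$ in $\|\cdot\|_S$. The balls of radius $1/4$ about them are disjoint and lie in $(s+1/4)S$, so there are at most $(4s+1)^d$ of them. The balls of radius $1/2$ cover $sS$. Two points in the same such ball and the same coset of $\Lambda$ differ by a vector of $S\cap\Lambda$.
\end{proof}

\begin{lemma}\label{lem:zonoid}
Let $Y$ be a random vector in $\R^d$ with finitely many values, and let
\[
K=\{\E[\chi Y]\mid \chi\text{ is a function of $Y$ with }|\chi|\le1\}.
\]
Then $K$ and the values of $Y$ have the same span, and $\E\|Y\|_K\le d$.
\end{lemma}
\begin{proof}
The support function of $K$ is $\|\theta\|_*=\E|\theta\cdot Y|$. It is a norm on the span $V$ of the values of $Y$, so $K$ spans $V$ and $\|\cdot\|_K$ is the dual norm. Choose an Auerbach basis, that is, a basis $\theta_1,\dots,\theta_s$ of $V$ in the unit ball of $\|\cdot\|_*$ with the largest determinant in absolute value. By Cramer's rule, every vector in this ball has coordinates in $[-1,1]$ with respect to the basis. Thus $\|Y\|_K\le\sum_i|\theta_i\cdot Y|$, and the right side has expectation at most $s\le d$.
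\end{proof}

\subsection{Fixing one coordinate}

Fix $a\in\Z^d$ with $h(a)>-\infty$. For $k=0,\dots,d$, let $p_k$ agree with $p$ on the points $b$ with $b_1=a_1,\dots,b_k=a_k$, and vanish elsewhere. Write $h_k=h_{p_k}$, so that $h_0=h$ and $h_d(a)=\log p(a)$. When $h_k(a)$ is finite, define
\[
D_k(v)=2h_k(a)-h_k(a+v)-h_k(a-v)\in[0,\infty].
\]
This function is convex and even, and $D_k(0)=0$. Note that $S(a)=\{v\mid D_0(v)\le1\}$. When $h_{k-1}(a)$ is finite, let $X^{(k)}$ attain the maximum \eqref{eq:gibbs} for $h_{k-1}(a)$, and let $\eta_k$ be the entropy of its $k$-th coordinate. Put $\rho=1-\frac1{2d}$.

Part (i) of the next lemma is an entropy form of the induction step of Gurvits. It shows, by induction, that every $h_k(a)$ is finite. Part (ii) lets us compare all $d$ steps within a single section.

\begin{lemma}\label{lem:step}
Let $1\le k\le d$, and suppose that $h_{k-1}(a)$ is finite. Then
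\begin{enumerate}
\item[(i)] $h_k(a)\ge h_{k-1}(a)-\eta_k$;
\item[(ii)] $D_{k-1}(\rho v)\le D_k(v)+2\log(4d)$ for every $v\in\R^d$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $X=X^{(k)}$ and fix $\theta\in\R^d$. The support of the sequence $q_\theta$ in \eqref{eq:q} is an interval of integers. It contains all values of $X_k$, and hence their mean $a_k$. Let $\psi$ be the piecewise linear interpolation of $\log q_\theta$ on this interval. Then $\psi$ is concave and $\psi(a_k)=\Phi_{p_k}(\theta)$.

Apply Gibbs' inequality to the law of $X$ given $X_k$, and average over $X_k$. This gives
\begin{equation}\label{eq:cond}
\E\psi(X_k)\ge\E[\log p(X)+\theta\cdot X]+H(X\mid X_k)=h_{k-1}(a)-\eta_k+\theta\cdot a .
\end{equation}
By Jensen's inequality, $\psi(a_k)\ge\E\psi(X_k)$. Subtracting $\theta\cdot a$ and taking the infimum over $\theta$ proves (i).

For (ii), let $J_0=\rho a_k+(1-\rho)X_k$. Round $J_0$ at random to $J\in\{\lfloor J_0\rfloor,\lceil J_0\rceil\}$ so that $\E[J\mid J_0]=J_0$. Then $J\in\supp q_\theta$, and
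\[
\E\psi(J)=\E\psi(J_0)\ge\rho\,\psi(a_k)+(1-\rho)\E\psi(X_k).
\]
Since $|J-J_0|<1$, each value of $J$ is compatible with fewer than $4d$ values of $X_k$. Hence $H(J)\ge\eta_k-\log(4d)$. Also, $\psi(a_k)\ge h_k(a+v)+\theta\cdot(a+v)$ by the definition of $h_k$. Gibbs' inequality for $J$ and \eqref{eq:cond} now give
\begin{align*}
\Phi_{p_{k-1}}(\theta)&\ge\E\psi(J)+H(J)\\
&\ge\rho\bigl(h_k(a+v)+\eta_k\bigr)+(1-\rho)h_{k-1}(a)+\theta\cdot(a+\rho v)-\log(4d).
\end{align*}
As $\theta$ was arbitrary,
\[
h_{k-1}(a+\rho v)\ge\rho\bigl(h_k(a+v)+\eta_k\bigr)+(1-\rho)h_{k-1}(a)-\log(4d).
\]
Adding the inequalities for $v$ and $-v$, we obtain
\[
D_{k-1}(\rho v)\le\rho\bigl(2h_{k-1}(a)-2\eta_k-h_k(a+v)-h_k(a-v)\bigr)+2\log(4d).
\]
By (i), the expression multiplied by $\rho$ is at most $D_k(v)$. Since $D_k(v)\ge0$, this proves (ii).
\end{proof}

\subsection{Bounding the total loss}

The vectors $X^{(k)}$ come from different slices of $p$ and have different distributions. Nevertheless, each of them typically lies in a bounded dilate of the same section.

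\begin{lemma}\label{lem:typical}
For every $k$, the vector $X^{(k)}-a$ lies in the span of $S(a)$, and $\E\|X^{(k)}-a\|_{S(a)}\le16d^3$.
\end{lemma}
\begin{proof}
Let $\nu$ be the law of $X^{(k)}$, and let $Y=X^{(k)}-a$. Take a function $\chi$ of $Y$ with $|\chi|\le1$ and $\E\chi=0$, and put $v=\E[\chi Y]$. Then $(1+\chi)\nu$ and $(1-\chi)\nu$ are probability distributions on $\supp p_{k-1}$, with means $a+v$ and $a-v$. Using them in \eqref{eq:gibbs} gives
\[
D_{k-1}(v)\le\E\bigl[(1+\chi)\log(1+\chi)+(1-\chi)\log(1-\chi)\bigr]\le2\log2 .
\]
Applying Lemma~\ref{lem:step}(ii) $k-1$ times, we get
\[
D_0(\rho^{k-1}v)\le2k\log(4d)\le4d^2 .
\]
We have $\rho^{k-1}\ge1/2$, and $D_0$ is convex with $D_0(0)=0$. It follows that $D_0(v/(8d^2))\le1$, that is, $v\in8d^2S(a)$.

Now let $|\chi|\le1$ with no condition on $\E\chi$. The above applies to $(\chi-\E\chi)/2$. Since $\E Y=0$, we conclude that $\E[\chi Y]\in16d^2S(a)$. Thus the set $K$ of Lemma~\ref{lem:zonoid} is contained in $16d^2S(a)$, and that lemma completes the proof.
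\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:single}]
Take $X^{(1)},\dots,X^{(d)}$ independent, and consider the random integer vector
\[
U=\sum_{k=1}^d\bigl(X^{(k)}-a\bigr).
\]
The first $i-1$ coordinates of $X^{(i)}-a$ vanish. So $U_1,\dots,U_{k-1}$ are functions of $X^{(1)},\dots,X^{(k-1)}$, and
\[
H(U_k\mid U_1,\dots,U_{k-1})\ge H\bigl(U_k\mid X^{(i)},\ i\ne k\bigr)=\eta_k .
\]
By the chain rule and Lemma~\ref{lem:step}(i),
\begin{equation}\label{eq:lossU}
h(a)-\log p(a)\le\sum_{k=1}^d\eta_k\le H(U).
\end{equation}

It remains to bound $H(U)$. Let $S=S(a)$ and $R=\lfloor\|U\|_S/(16d^4)\rfloor+1$. By Lemma~\ref{lem:typical}, $\E R\le2$. Comparing with the weights $2^{-j}$ on the positive integers gives $H(R)\le\E R\cdot\log2\le\log4$. Given $R$, the vector $U$ lies in $16d^4R\,S\cap\Z^d$. By Lemma~\ref{lem:count} with $\Lambda=\Z^d$ and Jensen's inequality,
\[
H(U\mid R)\le d\,\E\log(64d^4R+1)+\log|S\cap\Z^d|\le d\log(129d^4)+\log|S\cap\Z^d| .
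\]
Substituting $H(U)=H(R)+H(U\mid R)$ into \eqref{eq:lossU} proves the proposition.
\end{proof}

\section{Tightness}\label{sec:tight}

We now sum Proposition~\ref{prop:single} over the points of a coset near $a$. For this we need the sections at those points to be not much larger than $S(a)$. The next lemma is the analogue of the engulfing property of Macbeath regions \cite{ELR}. It uses only the concavity of $h$.

\begin{lemma}\label{lem:engulf}
If $u\in S(a)\cap\Z^d$, then $S(a+u)\subseteq3S(a)$.
\end{lemma}
\begin{proof}
Let $v\in S(a+u)$. The point $a\pm v/2$ is the midpoint of $a+u\pm v$ and $a-u$. Hence
\begin{align*}
h(a+v/2)+h(a-v/2)&\ge\tfrac12\bigl(h(a+u+v)+h(a+u-v)\bigr)+h(a-u)\\
&\ge h(a+u)+h(a-u)-\tfrac12\ \ge\ 2h(a)-\tfrac32 .
\end{align*}
So $D_0(v/2)\le3/2$, and convexity gives $D_0(v/3)\le1$.
\end{proof}

\begin{theorem}\label{thm:coset}
Let $p$ be a slice-concave array, and let $\Lambda\subseteq\Z^d$ be a subgroup of finite index $q$. Then every $a\in\Z^d$ satisfies
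\[
\sum_{b\in a+\Lambda}p(b)\ \ge\ \frac{e^{h_p(a)}}{(11d)^{4d}\,q}.
\]
\end{theorem}
\begin{proof}
We may assume $h(a)>-\infty$. Let $S=S(a)$. For $u\in S\cap\Lambda$, the value $h(a+u)$ is finite, and Lemmas~\ref{lem:engulf} and~\ref{lem:count} give
\[
|S(a+u)\cap\Z^d|\le|3S\cap\Z^d|\le13^dq\,|S\cap\Lambda| .
\]
The set $S\cap\Lambda$ is symmetric. By the inequality of arithmetic and geometric means, $e^{h(a+u)}+e^{h(a-u)}\ge2e^{h(a)-1/2}$ for each of its elements $u$. Proposition~\ref{prop:single} therefore gives
\[
\sum_{u\in S\cap\Lambda}p(a+u)\ \ge\
\frac{\sum_{u\in S\cap\Lambda}e^{h(a+u)}}{4\,(129d^4)^d\,13^dq\,|S\cap\Lambda|}
\ \ge\ \frac{e^{h(a)}}{7\,(1677d^4)^d\,q}.
\]
Finally, $7\cdot1677<11^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:capacity}]
The kernel of $\pi$ has index at most $|G|$. So the lower bound follows from Lemma~\ref{lem:slice} and Theorem~\ref{thm:coset}.

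For the upper bound, we use the optimality certificate of convex integer programming \cite{BOW}. Let $\tau$ be a real number with $\tau>h_p(a)$ for all $a\in\pi^{-1}(g)$, and define
\[
K_\theta=\{x\in\R^d\mid\Phi_p(\theta)-\theta\cdot x\ge\tau\}.
\]
Every point of $\pi^{-1}(g)$ lies outside some $K_\theta$. The sets $K_\theta$ for which $\pm\theta$ is a standard unit vector have a bounded intersection. Hence finitely many of the $K_\theta$ already have no common point in $\pi^{-1}(g)$. Since $\pi^{-1}(g)$ is an invertible affine image of $\Z^d$, Lemma~\ref{lem:Doignon} shows that $2^d$ of them suffice. Their complements cover $\pi^{-1}(g)$, and each satisfies
\[
\sum_{b\notin K_\theta}p(b)\le\sum_bp(b)\,e^{\tau+\theta\cdot b-\Phi_p(\theta)}=e^\tau .
\]
Thus $\sum_{b\in\pi^{-1}(g)}p(b)\le2^de^\tau$. Taking the infimum over $\tau$ finishes the proof.
\end{proof}

\section{Consequences and limits}\label{sec:cons}

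\subsection{Exact weights and van der Waerden bounds}

The running time in Theorem~\ref{thm:main} is only linear in $|G|$ once $d$ is fixed. This allows moduli large enough to express exact constraints.

\begin{corollary}\label{cor:exact}
Let $\Delta\ge1$, and let $w:E\to\{-\Delta,\dots,\Delta\}^k$ take $d$ distinct values. For every $t\in\Z^k$, the bases with $\sum_{e\in B}w(e)=t$ can be approximately counted and sampled in $d^{O(d)}(2r\Delta+1)^k\poly(n,k,\log W,\log\Delta,1/\eps)$ time. For $k=1$, this is $(2\Delta)^{O(\Delta)}\poly(n,\log W,1/\eps)$.
\end{corollary}
\begin{proof}
We may assume $\|t\|_\infty\le r\Delta$. Then the weight of a base equals $t$ exactly when it is congruent to $t$ modulo $2r\Delta+1$. Apply Theorem~\ref{thm:main} with $G=\Z_{2r\Delta+1}^k$.
\end{proof}

Summing over the truncations of $M$ gives the same results for independent sets, and in particular for the forests of a graph.

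Theorem~\ref{thm:capacity} also gives explicit lower bounds on the number of $g$-bases.

\begin{corollary}\label{cor:vdw}
Let $a\in\Z^d$, $g=\pi(a)$ and $\kappa=(11d)^{4d}|G|$.
\begin{enumerate}
\item[(i)] If a uniformly random base has expected signature $a$, then at least a $1/\kappa$ fraction of the bases are $g$-bases.
\item[(ii)] If a point $x$ of the base polytope satisfies $\sum_{e:\,\ell(e)=\gamma_i}x_e=a_i$ for all $i$, then there are at least $\kappa^{-1}\prod_{e}x_e^{-x_e}$ $g$-bases.
\end{enumerate}
\end{corollary}
\begin{proof}
Take $\lambda\equiv1$. By Gibbs' inequality, $h_p(a)\ge H(B)$ for every random base $B$ with $\E\sigma(B)=a$. For (i), use the uniformly random base. For (ii), use the maximum entropy base with marginals $x$. Its entropy is at least $\sum_ex_e\log(1/x_e)$, by a theorem of Anari, Oveis Gharan and Vinzant \cite{AOV}. In both cases, apply Theorem~\ref{thm:capacity}.
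\end{proof}

\subsection{Sharpness}

The factor $|G|$ in Theorem~\ref{thm:capacity} is necessary. Take a direct sum of $2s$ parallel pairs, each labeled $0$ and $1$ in $\Z_m$. The capacity at $(s,s)$ equals the number of bases, while the fraction of bases with any given label tends to $1/m$ as $s$ grows.

The factor $2^d$ is sharp up to a polynomial in $d$. Take the uniform matroid of rank $r=\lfloor m/2\rfloor$ on $E=\Z_m$ with the identity labeling, where $m\ge4$. Then $d=m$, and every integer point has capacity at most $1$. However, some label $g$ is taken by at least $\binom mr/m$ bases.

The same example bounds the running time from below, by the paving matroid argument of \cite{DKS}. No two of these $g$-bases differ by a single exchange. So any subfamily of them can be declared dependent, and the result is still a matroid. Distinguishing the case where none remains from the case where a single random one remains takes $\Omega(\binom mr/m)=2^{\Omega(m)}$ queries, even for a randomized algorithm.

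Two gaps remain. We do not know whether the factor $|G|^{O(|G|)}$ can be lowered to $2^{O(|G|)}$. Also, Corollary~\ref{cor:exact} contains a factor $r^k$, so it is not FPT in the number $k$ of exact constraints, whereas finding one such base is FPT in $k$ and $\Delta$ \cite{ERW}.

\end{document}
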